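\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{On the Distribution of the Maximum Assignment of a Gaussian Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum assignment $W_n$ of an $n\times n$ matrix is the largest sum
obtained by choosing one entry in each row and each column. For independent
standard Gaussian entries, Mordant and Segers found the leading term of
$E(W_n)$ and showed that the variance is $o(n)$. The order of the variance
and the limiting distribution were left open. We prove that $W_n$ is
asymptotically normal and that
$$\Var(W_n)\sim\Bigl(\frac{\pi^2}{6}-1\Bigr)\frac{n}{\log n}.$$
We obtain a corresponding limit theorem for every distribution in the
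Gumbel domain of attraction. The proof rests on the following exact result,
which we derive from the rank 1 method of Buck, Chan and Robbins.

\textbf{Theorem} Let the entries of an $m\times n$ matrix be independent
exponential variables with rates $r_ic_j$, and let $Y_k$ be the least
\emph{product} of $k$ entries in distinct rows and columns. Let $R_k$ and
$C_k$ be the products of the $k$ smallest of independent exponential
variables with rates $r_1,\dots,r_m$ and $c_1,\dots,c_n$, respectively.
Then, for $s>-1$,
$$E(Y_k^s)=\frac{k!\,(1+s)^k}{\Gamma(k(1+s)+1)}\,E(R_k^s)\,E(C_k^s).$$
\end{abstract}

\section{The Problem and Its Background}\label{sec:intro}

Let $(\xi_{ij})$ be an $n\times n$ matrix of independent random variables
with a common distribution function $F$. Its {\em maximum assignment\/} is
$$W_n=\max_\sigma\sum_{i=1}^n\xi_{i\sigma(i)},$$
where $\sigma$ runs over the permutations of $[n]=\{1,\dots,n\}$.

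Much is known when the $-\xi_{ij}$ are exponential with mean 1 or uniform on
$[0,1]$. Aldous \cite{a} proved that $E(-W_n)$ tends to $\pi^2/6$. For
exponential entries, Parisi's exact formula for the mean was proved in
\cite{lw} and \cite{nps}. Its generalization by Buck, Chan and Robbins
\cite{bcr} was proved in \cite{w05}. W\"astlund found the variance
\cite{w10} and a recursion for the moment generating function \cite{w26}.
Mordant \cite{m} recently proved a central limit theorem for uniform entries.

These results depend on $F$ having a positive density at the end of its
support. For standard Gaussian entries, Mordant and Segers \cite{ms} showed
that
$$E(W_n)\sim n\sqrt{2\log n},\qquad 1\le\Var(W_n)=o(n).$$
The first-order asymptotics were extended to other unbounded distributions
in \cite{lt} and to other structures in \cite{cltx}. To our knowledge,
neither the asymptotic variance nor the limit law has been found for Gaussian
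entries.

We determine both. The {\em Gumbel distribution\/} has distribution function
$\exp(-e^{-y})$. We say that $F$ is in the {\em Gumbel domain}, with
constants $a_n>0$ and $b_n$, if
\begin{equation}\label{eq:domain}
F(a_ny+b_n)^n\rightarrow\exp(-e^{-y})\quad\hbox{for all real $y$.}
\end{equation}
The Gaussian, exponential, gamma and lognormal distributions all have this
property. Throughout, $\gamma$ is Euler's constant.

\begin{theorem}\label{th:main}
Suppose that $F$ satisfies (\ref{eq:domain}). Then there are numbers
$$\mu_n=nb_n+(2\gamma-1+o(1))\,na_n$$
such that $(W_n-\mu_n)/(a_n\sqrt n)$ converges in distribution to a normal
variable with mean $0$ and variance $\pi^2/3-2$. If $F$ has finite variance,
then we may take $\mu_n=E(W_n)$, and
$$\Var(W_n)\sim\Bigl(\frac{\pi^2}{3}-2\Bigr)na_n^2.$$
\end{theorem}

\begin{example}\label{ex:gauss}
For standard Gaussian entries the classical constants are
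$a_n=(2\log n)^{-1/2}$ and $b_n=1/a_n-a_n(\log\log n+\log4\pi)/2$. Thus $W_n$
is asymptotically normal, with
\begin{eqnarray*}
E(W_n)&=&n\sqrt{2\log n}
 -\frac{n\,(\log\log n+\log 4\pi+2-4\gamma+o(1))}{2\sqrt{2\log n}},\\
\Var(W_n)&\sim&\Bigl(\frac{\pi^2}{6}-1\Bigr)\frac{n}{\log n}.
\end{eqnarray*}
\end{example}

The constants come from an exact solution of the case in which $F$ is the
Gumbel distribution itself. If $x$ is exponential with rate 1, then $-\log x$
is Gumbel. So this case asks for the assignment of least {\em product\/} in
an exponential matrix. Following \cite{bcr}, we enlarge the problem by
allowing any rate matrix of rank 1. A {\em $k$-assignment\/} is a set of $k$
entries lying in distinct rows and distinct columns.

\begin{theorem}\label{th:law}
Let $k\le\min(m,n)$, and let $r_1,\dots,r_m,c_1,\dots,c_n$ be positive. Let
$X=(x_{ij})$ have independent exponential entries with rates $r_ic_j$, and
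let $Y_k$ be the least product of a $k$-assignment of $X$. Define $R_k$ and
$C_k$ to be the products of the $k$ smallest of independent exponential
variables with rates $r_1,\dots,r_m$ and $c_1,\dots,c_n$, respectively. Let
$P_k$ be the product of the first $k$ points of a Poisson process of rate 1
on $(0,\infty)$. If these four variables are independent, then $Y_kP_k$ and
$R_kC_k$ have the same distribution.
\end{theorem}

\begin{example}
For a $2\times2$ Gumbel matrix the expected maximum $2$-assignment is
$2\gamma+1$. For a $2\times3$ Gumbel matrix it is $2\gamma+1+\log(8/3)$.
For an $n\times n$ Gumbel matrix we get an analogue of Parisi's formula,
$$E(W_n)=n\Bigl(\gamma+\frac12+\frac13+\cdots+\frac1n\Bigr).$$
\end{example}

The main idea is taken from \cite{bcr}. Rows that an optimal assignment does
not use can be merged into one row of column minima. When the rates have
rank 1, the source of each minimum is independent of its value and has the
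same distribution in every column. What is special about products is that
changing the rate of a row has a known effect on the objective. The two facts
together determine the distribution.

We borrow several other devices. An extra row that may be used repeatedly
appears in \cite{w26}. Conditioning on the dual solution of the linear
program goes back to Karp \cite{k} and to Dyer, Frieze and McDiarmid
\cite{dfm}. A change of variables based on shortest paths is, as we
understand it, also the starting point of \cite{m}, and related spanning
trees are studied in \cite{css}. The stability property in
Proposition~\ref{pro:stable} is the analogue of Aldous's asymptotic essential
uniqueness \cite{a}.

Section~\ref{sec:rank1} proves Theorem~\ref{th:law} and deduces
Theorem~\ref{th:main} for Gumbel entries.

Section~\ref{sec:reduced} describes the whole matrix given its optimal
assignment, and shows that nearly optimal assignments are close to it.

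Section~\ref{sec:general} uses this to pass to a general $F$.

Section~\ref{sec:extra} records a local limit theorem and a result on
Hamilton cycles.

\section{Products with a rank 1 rate matrix}\label{sec:rank1}

\subsection{Merging rows}

Fix $k$ and a purely imaginary number $s$, so that $E(Y^s)$ is a value of the
characteristic function of $\log Y$. We write $E(Z;A)$ for the expected value
of $Z$ times the indicator of the event $A$. Distinct sets of entries have
distinct products with probability 1, and we ignore the exceptions.

A {\em free row of weight $w$\/} is an additional row of independent
exponential entries with rates $wc_1,\dots,wc_n$. For $V\subseteq[m]$,
consider the rows of $X$ indexed by $V$ together with such a row. We choose
$k$ entries in distinct columns, using each row of $V$ at most once and the
free row as often as we like. Let $Y_V(w)$ be the least possible product, and
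let $I_V(w)$ be the set of rows of $V$ used to attain it. Put
$$\phi_V(w)=E\bigl(Y_V(w)^s;\ I_V(w)=V\bigr).$$

\begin{lemma}\label{lem:merge}
Suppose that $I\subseteq V$ and $|I|\le k$, and let
$\rho=\sum_{i\in V-I}r_i$. Then
\begin{equation}\label{eq:merge}
E\bigl(Y_V(w)^s;\ I_V(w)=I\bigr)
=\Bigl(\frac{w}{w+\rho}\Bigr)^{k-|I|}\phi_I(w+\rho).
\end{equation}
\end{lemma}
{\em Proof:\/}\
Relax the problem by letting the rows of $V-I$ be used any number of times.
Let $\sigma$ be the original optimum and $\tau$ the relaxed one. We claim
that if either of them avoids $V-I$, then $\sigma=\tau$. This is clear if
$\tau$ avoids $V-I$.

Suppose that $\sigma$ avoids $V-I$ and that $\tau$ has a smaller product.
Regard both as matchings between rows and columns, giving each entry of the
free row and of the rows of $V-I$ a row vertex of its own. The symmetric
difference consists of alternating paths and cycles. Since $\sigma$ and
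$\tau$ have the same size, we can divide the components into groups of two
kinds. One kind is a single component with equally many edges of $\sigma$
and $\tau$. The other is a path with an extra edge of $\tau$ together with a
path with an extra edge of $\sigma$. Exchanging along some group lowers the
product of $\sigma$. But a group has at most one row vertex that is covered
by $\tau$ and not by $\sigma$. So the improved solution uses at most one
entry from $V-I$ and is allowed in the original problem. This contradiction
proves the claim.

Now replace the free row and the rows of $V-I$ by their columnwise minimum.
This is a free row of weight $w+\rho$, and the relaxed problem becomes the
problem defining $Y_I(w+\rho)$. The minimum of independent exponential
variables is independent of the place where it is attained. Thus, given the
merged matrix, the entry in column $j$ comes from the old free row with
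probability
$$\frac{wc_j}{wc_j+\rho c_j}=\frac{w}{w+\rho},$$
independently for different $j$. By the claim, $I_V(w)=I$ exactly when the
merged optimum uses every row of $I$ and its other $k-|I|$ entries all come
from the old free row. In that case the two optimal products agree.
$\Box$\medskip

\subsection{The law of the minimum product}

{\em Proof of Theorem~\ref{th:law}:\/}\
We obtain free rows of all weights at once by dividing a free row of weight 1
by $w$. Then $\log Y_V(w)$ is a continuous piecewise linear function of
$\log w$, with slope $-(k-|I_V(w)|)$. A given $w$ is almost surely not a
breakpoint, so bounded convergence gives
\begin{equation}\label{eq:ode}
w\frac{d}{dw}E\bigl(Y_V(w)^s\bigr)
=-s\sum_{I\subseteq V,\ |I|\le k}(k-|I|)\,E\bigl(Y_V(w)^s;\ I_V(w)=I\bigr).
\end{equation}

Take a second list of column rates $\tilde c_1,\dots,\tilde c_N$ with
$N\ge k$, and keep the row rates. We mark the corresponding quantities with a
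tilde. We show by induction on $|V|\le k$ that
$$\psi_V(w)=E(\tilde C_k^s)\,\phi_V(w)-E(C_k^s)\,\tilde\phi_V(w)$$
is zero. For $V=\emptyset$ this follows from
$\phi_\emptyset(w)=w^{-sk}E(C_k^s)$.

Let $V$ be nonempty. The coefficient in (\ref{eq:merge}) does not involve the
column rates. So, if we form the same combination of the two versions of
(\ref{eq:ode}) and expand both sides by Lemma~\ref{lem:merge}, all terms with
$I\ne V$ vanish by induction. What remains is
$$w\psi_V'(w)=-s(k-|V|)\psi_V(w).$$
Since $s$ is imaginary, $|\psi_V|$ is constant. For all sufficiently large
$w$ the optimum lies entirely in the free row, so $\psi_V(w)\rightarrow0$ as
$w\rightarrow\infty$. Hence $\psi_V=0$.

Summing (\ref{eq:merge}) over $I$ with $V=[m]$ now gives
$$E(\tilde C_k^s)\,E\bigl(Y_{[m]}(w)^s\bigr)
=E(C_k^s)\,E\bigl(\tilde Y_{[m]}(w)^s\bigr).$$
For all sufficiently small $w$ the free row is not used, because $k\le m$.
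Therefore
\begin{equation}\label{eq:swap}
E(\tilde C_k^s)\,E(Y_k^s)=E(C_k^s)\,E(\tilde Y_k^s).
\end{equation}
Finally, take every $\tilde c_j$ equal to $1/N$ and let
$N\rightarrow\infty$. Then $\tilde C_k$ converges in distribution to $P_k$.
The row minima of $\tilde X$ are independent and exponential with rates
$r_i$, and with probability tending to 1 they lie in distinct columns. So
$\tilde Y_k$ converges in distribution to $R_k$. The limit of
(\ref{eq:swap}) is $E(P_k^s)E(Y_k^s)=E(C_k^s)E(R_k^s)$. This holds for every
imaginary $s$, which proves the theorem. $\Box$\medskip

\subsection{A consequence for Gumbel matrices}

Let $S$ be the $(k+1)$st point of the Poisson process. Given $S$, the earlier
points are uniform on $[0,S]$. So we may write $P_k=S^kU_1\cdots U_k$, where
the $U_i$ are uniform on $[0,1]$ and all factors are independent. Thus
$$E(P_k^s)=\frac{\Gamma(k(1+s)+1)}{k!\,(1+s)^k}$$
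for $s>-1$, which gives the formula in the abstract. When $k=m=n$ and all
rates are 1, it reads
\begin{equation}\label{eq:square}
E(Y_n^s)=\frac{n!\,(1+s)^n\,\Gamma(1+s)^{2n}}{\Gamma(n(1+s)+1)}.
\end{equation}

\begin{proposition}\label{pro:gumbel}
For Gumbel entries,
$$E(W_n)=n\Bigl(\gamma+\sum_{j=2}^n\frac1j\Bigr),\qquad
\Var(W_n)=\Bigl(\frac{\pi^2}{3}-1\Bigr)n-n^2\sum_{j>n}\frac1{j^2},$$
and Theorem~\ref{th:main} holds with $a_n=1$ and $b_n=\log n$.
\end{proposition}
{\em Proof:\/}\
Here $W_n=-\log Y_n$. By Theorem~\ref{th:law}, $W_n-\log P_n$ is distributed
as a sum of $2n$ independent Gumbel variables, each with mean $\gamma$ and
variance $\pi^2/6$. In $\log P_n=n\log S+\sum_i\log U_i$, each $\log U_i$ has
mean $-1$ and variance 1. The variable $\log S$ has mean
$\sum_{j\le n}1/j-\gamma$ and variance $\sum_{j>n}1/j^2$. This gives the two
formulas. They imply $E(W_n)=n\log n+(2\gamma-1)n+O(1)$ and
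$\Var(W_n)=(\pi^2/3-2)n+O(1)$.

The difference between $n\log S$ and $n\log n+S-n$ is bounded in probability.
So $\log P_n$, centered and divided by $\sqrt n$, is asymptotically normal
with variance 2. Dividing characteristic functions, we find that
$(W_n-E(W_n))/\sqrt n$ is asymptotically normal with variance $\pi^2/3-2$.
$\Box$\medskip

\section{The reduced matrix}\label{sec:reduced}

From now on $X$ is an $n\times n$ matrix of independent exponential entries
with rate 1, and $\sigma_*$ is the permutation of least product.

\subsection{A rank 1 matrix below $X$}

In \cite{bcr} a matrix is written as a reduced matrix, built from sums
$\lambda_i+\mu_j$, plus a nonnegative excess. For products the corresponding
reduced matrix has rank 1, and we can find its distribution.

By symmetry it is enough to describe $X$ given that $\sigma_*$ is the
identity. Give the arc from $i$ to $j\ne i$ the length $\log(x_{ij}/x_{ii})$.
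The condition on $\sigma_*$ says that all directed cycles have positive
length. Let $u_i$ be the length of the shortest path from $i$ to $n$, so that
$u_n=0$. For $i<n$ let $\pi(i)$ be the vertex after $i$ on that path. Then
$\pi$ is the parent function of a tree on $[n]$ with root $n$. Put
$$p_j=\frac{e^{-u_j}}{\sum_l e^{-u_l}},\qquad
\alpha_i=\frac{x_{ii}}{p_i},\qquad y_{ij}=x_{ij}-\alpha_ip_j.$$
The inequality $u_i\le\log(x_{ij}/x_{ii})+u_j$ says that $y_{ij}\ge0$.
Equality holds at the $2n-1$ positions $(i,i)$ and $(i,\pi(i))$, which we
call {\em tight}. We call the other positions {\em loose}.

Recall that a {\em plane tree\/} is a rooted unlabeled tree in which the
children of each vertex are ordered.

\begin{theorem}\label{th:tree}
Given that $\sigma_*$ is the identity, the variables $\alpha_i$, the loose
$y_{ij}$, and the pair $(p,\pi)$ are mutually independent. For $i<n$ the
density of $\alpha_i$ is $\alpha e^{-\alpha}$. The variable $\alpha_n$ and
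the loose $y_{ij}$ are exponential with rate 1. The pair $(p,\pi)$ has
density $n!\prod_{i<n}p_{\pi(i)}$ with respect to $dp_1\cdots dp_{n-1}$ and
counting measure. If the children of each vertex of $\pi$ are put in random
order and the labels are erased, the result is a uniformly distributed plane
tree with $n$ vertices.
\end{theorem}
{\em Proof:\/}\
Choose any tree $\pi$ rooted at $n$, any positive $\alpha_i$, any positive
$p_j$ with sum 1, and any positive $y_{ij}$ at the loose positions. Set
$x_{ij}=\alpha_ip_j+y_{ij}$, with $y_{ij}=0$ at the tight positions. A
permutation other than the identity must use a loose position, since $\pi$
has no cycle. So the identity is optimal. In the same way the paths of $\pi$
are the unique shortest paths to $n$, and the construction above returns the
chosen data. Thus, apart from a null set, we have a bijection.

We compute its Jacobian for fixed $\pi$. Since
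$\log x_{i\pi(i)}=\log x_{ii}+u_i-u_{\pi(i)}$, the logarithms of the tight
entries are obtained from the $\log x_{ii}$ and $u_1,\dots,u_{n-1}$ by a
triangular linear map of determinant 1. Replacing $\log x_{ii}$ by
$\log\alpha_i$ also preserves volume, and
$du_1\cdots du_{n-1}=dp_1\cdots dp_{n-1}/(p_1\cdots p_n)$. Hence
$$\prod_{\rm tight}dx_{ij}
=\Bigl(\prod_{\rm tight}x_{ij}\Bigr)\frac{d\alpha\,dp}{\prod_i\alpha_ip_i}
=\Bigl(\prod_{i<n}\alpha_ip_{\pi(i)}\Bigr)d\alpha\,dp.$$
Each loose entry is a translate of $y_{ij}$. Because $(\alpha_ip_j)$ has
rank 1, the sum of all entries of $X$ is $\sum_i\alpha_i+\sum y_{ij}$. The
conditioning event has probability $1/n!$, so the joint density is
$$n!\prod_{i<n}p_{\pi(i)}\cdot e^{-\alpha_n}\prod_{i<n}\alpha_ie^{-\alpha_i}
\cdot\prod_{\rm loose}e^{-y_{ij}}.$$
This proves all but the last assertion. If vertex $j$ has $\nu_j$ children,
integration over $p$ shows that $\pi$ has probability
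$n!\prod_j\nu_j!/(2n-2)!$. The children can be ordered in $\prod_j\nu_j!$
ways, so all labeled plane trees with root $n$ are equally likely. Each plane
tree has $(n-1)!$ such labelings. $\Box$\medskip

By Cayley's formula, $\sum_\pi\prod_{i<n}p_{\pi(i)}=p_n$. Since
$x_{ii}=\alpha_ip_i$, a Dirichlet integral gives the joint distribution of
the optimal entries:
$$E\Bigl(\prod_ix_{i\sigma_*(i)}^{s_i}\Bigr)
=\frac{n!\prod_i\Gamma(1+s_i)\Gamma(2+s_i)}{\Gamma(n+1+s_1+\cdots+s_n)},
\qquad s_i>-1.$$
Taking the $s_i$ equal provides a second proof of (\ref{eq:square}).

\subsection{A consequence for nearly optimal assignments}

Let $d(\sigma,\tau)$ be the number of $i$ with $\sigma(i)\ne\tau(i)$. Define
the {\em loss\/} of a permutation $\tau$ by
$$\ell(\tau)=\sum_i\log x_{i\tau(i)}-\sum_i\log x_{i\sigma_*(i)}.$$

\begin{proposition}\label{pro:stable}
For each $n$ let $\tau$ be a permutation, which may depend on $X$. If
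$E(\ell(\tau))=o(n)$, then $E(d(\tau,\sigma_*))=o(n)$.
\end{proposition}
{\em Proof:\/}\
Relabel the columns so that $\sigma_*$ is the identity, and apply
Theorem~\ref{th:tree}. Fix $0<\eta<1$ and a positive integer $L$.

The loss of $\tau$ is the sum of the positive numbers
$\log(1+y_{ij}/(\alpha_ip_j))$ over the loose positions that $\tau$ uses.
Let $N$ count the loose positions of the whole matrix at which this number is
less than $\eta$. Then $\tau$ uses at most $N+\ell(\tau)/\eta$ loose
positions. Also
$$E(N)\le(e^\eta-1)\sum_{i,j}E(\alpha_ip_j)\le4\eta n.$$

Call $i$ {\em small\/} if the subtree consisting of $i$ and its descendants
has at most $L$ vertices. Let $B$ count the vertices that are not small.
Suppose that $i$ is small and $\tau(i)\ne i$, and follow the sequence
$i,\tau^{-1}(i),\tau^{-2}(i),\dots$. A step through a tight position leads
from a vertex to one of its children. So one of the first $L$ steps passes
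through a loose position. Each loose position is reached in this way from at
most $L$ values of $i$. Therefore
\begin{equation}\label{eq:dist}
d(\tau,\sigma_*)\le B+L\bigl(N+\ell(\tau)/\eta\bigr).
\end{equation}

It remains to estimate $B$. There are $t_n=\frac1n\binom{2n-2}{n-1}$ plane
trees with $n$ vertices. A plane tree with a marked subtree of $j<n$ vertices
is specified by that subtree, by the remaining tree, and by one of the
$2(n-j)-1$ places where a child can be inserted in the remaining tree. So the
expected fraction of vertices whose subtree has $j$ vertices is
$$\frac{t_j\,t_{n-j}\,(2(n-j)-1)}{n\,t_n},$$
which tends to $2t_j4^{-j}$. The Catalan generating function gives
$\sum_{j\ge1}2t_j4^{-j}=1$. Thus (\ref{eq:dist}) yields
$$\limsup_{n\rightarrow\infty}\frac{E(d(\tau,\sigma_*))}{n}
\le\sum_{j>L}2t_j4^{-j}+4L\eta.$$
Let $\eta\rightarrow0$ and then $L\rightarrow\infty$. $\Box$\medskip

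\section{Theory for a general distribution}\label{sec:general}

We now assume (\ref{eq:domain}) and take $n$ large. Implied constants may
depend on $F$ and on the sequences $a_n,b_n$.

\subsection{A coupling}

Let $Q(x)=\inf\{y:F(y)\ge e^{-x}\}$ for $x>0$. This function is
nonincreasing, and we may take $\xi_{ij}=Q(x_{ij})$. Put
$$z_{ij}=nx_{ij},\qquad f_n(z)=\frac{Q(z/n)-b_n}{a_n}.$$
For any nonincreasing function $h$ on $(0,\infty)$, define
$$M(h)=\max_\sigma\sum_ih(z_{i\sigma(i)}).$$
Among the maximizing permutations, let $\sigma_h$ be the one of least
product. Then $M(f_n)=(W_n-nb_n)/a_n$. The variable $M(-\log)$ is the same
quantity for Gumbel entries, and $\sigma_{-\log}=\sigma_*$. Our task is to
show that $M(f_n)-M(-\log)$ fluctuates by $o(\sqrt n)$.

The number $f_n(z)$ is the $e^{-z}$ quantile of the distribution function on
the left of (\ref{eq:domain}). Hence
\begin{equation}\label{eq:conv}
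f_n(z)\rightarrow-\log z,
\end{equation}
and by monotonicity the convergence is uniform on compact subsets of
$(0,\infty)$. We also need a global bound, of a kind that is standard in the
theory of regular variation. Set $K=n^{9/10}$.

\begin{lemma}\label{lem:growth}
We have $|f_n(z)|=O(z^{1/8}+z^{-1/8})$ uniformly for $0<z\le K$. Also
$(1+|b_n|)/a_n=O(n)$.
\end{lemma}
{\em Proof:\/}\
For any $N$ we have
\begin{equation}\label{eq:types}
a_Nf_N(z)+b_N=a_nf_n(zn/N)+b_n.
\end{equation}
Suppose that $n/2\le N\le2n$. Subtracting the cases $z=1$ and $z=2$ and using
(\ref{eq:conv}), we find that $a_N/a_n\rightarrow1$ uniformly in $N$. The
case $z=1$ then gives $|b_N-b_n|\le(\log2+o(1))a_n$. So there is an $n_0$
such that $a_N\le2^{1/8}a_n$ and $|b_N-b_n|\le a_n$ for all such pairs with
$n,N\ge n_0$.

Any two integers $n,N\ge n_0$ can be joined by at most $1+|\log_2(N/n)|$ such
steps. Summing a geometric series, we get
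$$\frac{a_N+|b_N-b_n|}{a_n}=O\bigl((N/n)^{1/8}+(n/N)^{1/8}\bigr).$$
The choice $N=n_0$ proves the second assertion. For the first, choose
$N=\lceil n/z\rceil\ge n^{1/10}$. By (\ref{eq:types}) we have
$a_nf_n(z)=a_Nf_N(zN/n)+b_N-b_n$, and $f_N(zN/n)$ is bounded because
$1\le zN/n\le2$. $\Box$\medskip

\subsection{Large entries of an optimal assignment}

Call a submatrix {\em $t$-large\/} if all of its $z_{ij}$ exceed $t$. The
probability that some $q\times q$ submatrix is $t$-large is at most
\begin{equation}\label{eq:hole}
\binom nq^2e^{-q^2t/n}\le\exp\bigl(2q\log(en/q)-q^2t/n\bigr).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $h$ be nonincreasing. If $\sigma_h$ uses at least $2q$ entries with
$z_{ij}>t$, then some $q\times q$ submatrix is $t$-large. Moreover, uniformly
in $h$,
\begin{equation}\label{eq:moment}
E\sum_i\bigl(z_{i\sigma_h(i)}^{1/2}+z_{i\sigma_h(i)}^{-1/2}\bigr)=O(n).
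\end{equation}
\end{lemma}
{\em Proof:\/}\
Take $2q$ rows in which $\sigma_h$ uses an entry greater than $t$. Among
these rows draw an arc from $i$ to $i'$ when $z_{i\sigma_h(i')}\le t$. Along
a directed cycle we could give every row a smaller entry. This would lower
the product without lowering the sum of the values of $h$. So there is no
directed cycle, and the rows can be listed so that all arcs point forward.
The last $q$ rows and the columns assigned to the first $q$ form a $t$-large
submatrix.

By (\ref{eq:hole}), the $2q$th largest entry used by $\sigma_h$ therefore
exceeds $(n/q)(2\log(en/q)+y)$ with probability at most $e^{-y}$, for
$y\ge0$. Its expected value is $O((n/q)\log(en/q))$. The largest entry of the
whole matrix has expected value $O(n\log n)$. By Jensen's inequality the
first terms in (\ref{eq:moment}) contribute
$$O\Bigl(\sum_{q=1}^n\sqrt{(n/q)\log(en/q)}\Bigr)=O(n).$$
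For the second terms, the smallest $z_{ij}$ in a row is exponential with
rate 1, and its moment of order $-1/2$ is finite. $\Box$\medskip

Lemma~\ref{lem:growth} says nothing about $z>K$, so we pass to the truncated
function
$$h_n(z)=f_n(\min(z,K)).$$
It satisfies (\ref{eq:conv}), and it obeys the bound of
Lemma~\ref{lem:growth} for all $z>0$.

\begin{lemma}\label{lem:trunc}
The variable $(M(h_n)-M(f_n))/\sqrt n$ tends to $0$ in probability. If $F$
has finite variance, it tends to $0$ in $L^2$.
\end{lemma}
{\em Proof:\/}\
Clearly $M(h_n)\ge M(f_n)$. Put $H=\max_{i,j}|h_n(z_{ij})|$. The least
$z_{ij}$ is exponential with rate $n$, so $E(H^4)=O(n^{1/2})$ by
Lemma~\ref{lem:growth}.

Let $q=\lceil n^{1/5}\rceil$. Let $G$ be the event that no $q\times q$
submatrix is $K$-large and that every row and column has at least $2q$
entries with $z_{ij}\le K$. By (\ref{eq:hole}) and the Chernoff bound, $G$
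fails with probability smaller than any fixed power of $1/n$.

Assume $G$, and suppose that a permutation $\sigma$ has
$z_{i\sigma(i)}>K$. We can choose disjoint sets $A$ and $A'$ of $q$ rows each
such that $z_{i\sigma(j)}\le K$ for $j\in A$ and $z_{j'\sigma(i)}\le K$ for
$j'\in A'$. Neither set contains $i$. Some $j\in A$ and $j'\in A'$ satisfy
$z_{j\sigma(j')}\le K$. Give rows $i,j,j'$ the columns
$\sigma(j),\sigma(j'),\sigma(i)$. This reduces the number of entries above
$K$, and it changes the sum of the values of $h_n$ by at most $6H$.

By Lemma~\ref{lem:moment}, fewer than $2q$ such changes remove all entries
above $K$ from $\sigma_{h_n}$. On the resulting permutation $h_n$ and $f_n$
agree. Thus on $G$ we have $M(h_n)-M(f_n)\le12qH$, and the $L^2$ norm of this
bound is $O(n^{1/5+1/8})=o(\sqrt n)$.

Now let $F$ have finite variance. Fix two permutations with no position in
common, and let $S_1$ and $S_2$ be the sums of $|f_n(z_{ij})|$ along them.
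These are independent. Their second moments are bounded by a power of $n$, by
the last assertion of Lemma~\ref{lem:growth}. Since
$$0\le M(h_n)-M(f_n)\le nH+\sqrt{S_1S_2},$$
the fourth moment of the difference is also bounded by a power of $n$. By the
Cauchy--Schwarz inequality, the complement of $G$ contributes $o(1)$ to its
second moment. $\Box$\medskip

\begin{lemma}\label{lem:close}
We have $E|M(h_n)-M(-\log)|=o(n)$ and $E(d(\sigma_{h_n},\sigma_*))=o(n)$.
\end{lemma}
{\em Proof:\/}\
For a permutation $\sigma$ put
$$D(\sigma)=\sum_i|h_n(z_{i\sigma(i)})+\log z_{i\sigma(i)}|.$$
Fix $L>1$. On $[1/L,L]$ the function $|h_n(z)+\log z|$ tends uniformly to 0.
Elsewhere it is $O(L^{-3/8}(z^{1/2}+z^{-1/2}))$. Since $L$ is arbitrary,
(\ref{eq:moment}) shows that $D(\sigma_{h_n})+D(\sigma_*)$ has expected value
$o(n)$. By the optimality of the two permutations, this sum bounds both
$|M(h_n)-M(-\log)|$ and $\ell(\sigma_{h_n})$. Now apply
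Proposition~\ref{pro:stable}. $\Box$\medskip

\subsection{The variance of the difference}

The preceding lemmas apply in particular to the Gumbel distribution, whose
truncated function is $g_n(z)=-\log\min(z,K)$.

\begin{proposition}\label{pro:var}
We have $\Var(M(h_n)-M(g_n))=o(n)$.
\end{proposition}
{\em Proof:\/}\
We drop the subscript $n$ and write $z=z_{11}$. Let $\Delta_h$ be the amount
by which $M(h)$ falls when $h(z)$ is replaced by its least possible value
$h(K)$. Define $\Delta_g$ likewise. Then $M(h)-\Delta_h$ and $M(g)-\Delta_g$
do not depend on $z$. The Efron--Stein inequality bounds a variance by the
sum, over the entries, of the expected conditional variance given all other
entries. By symmetry it gives
$$\Var(M(h)-M(g))\le n^2E\bigl((\Delta_h-\Delta_g)^2\bigr).$$
So we must show that $nE((\Delta_h-\Delta_g)^2)\rightarrow0$.

Fix the entries other than $z$. The best permutation through position $(1,1)$
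and the best one avoiding it do not depend on $z$. Hence there is a threshold
$\theta_h\in[0,\infty]$, independent of $z$, such that $\sigma_h$ uses
$(1,1)$ when $z<\theta_h$ and avoids it when $z>\theta_h$. Moreover
$$\Delta_h=\max(0,h(z)-T),$$
where $T\ge h(K)$ does not depend on $z$ and satisfies
\begin{equation}\label{eq:T}
h(z')\ge T\ \hbox{ for }z'<\theta_h,\qquad
h(z')\le T\ \hbox{ for }z'>\theta_h.
\end{equation}
By symmetry $\Pr(z<\theta_h)=1/n$. These statements, and the next two
estimates, hold for $g$ as well.

The variable $z$ is exponential with mean $n$. Given $\theta_h$ and the event
$z<\theta_h$, it exceeds $\min(\theta_h,n)/2$ with probability at least
$1/3$. So (\ref{eq:moment}) and symmetry imply
\begin{equation}\label{eq:theta}
nE\bigl(z^{-1/2}+\min(\theta_h,n)^{1/2};\ z<\theta_h\bigr)=O(1).
\end{equation}
We have $\Delta_h=0$ when $z>\theta_h$. When $z<\theta_h$, monotonicity and
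Lemma~\ref{lem:growth} give
$$\Delta_h\le h(z)-h(\min(2\theta_h,K))
\le O\bigl(1+z^{-1/8}+\min(\theta_h,n)^{1/8}\bigr).$$
Therefore
\begin{equation}\label{eq:fourth}
nE(\Delta_h^4)=O(1).
\end{equation}

Next we show that for every $\delta>0$
\begin{equation}\label{eq:prob}
n\Pr(|\Delta_h-\Delta_g|>\delta)\rightarrow0.
\end{equation}
Let $\theta=\max(\theta_h,\theta_g)$ and fix $L>1$. Only the case $z<\theta$
matters. The event $z<1/L$ contributes at most $1/L$ to the left side of
(\ref{eq:prob}). By (\ref{eq:theta}), the event that $z<\theta$ and
$\theta>L$ contributes $O(L^{-1/2})$. We are left with the event
$1/L\le z<\theta\le L$.

When $z$ lies between the two thresholds, exactly one of $\sigma_h$ and
$\sigma_g$ uses $(1,1)$. The density of $z$ on $[0,L]$ is at least
$e^{-L/n}/n$. Hence
$$e^{-L/n}E\bigl(|\theta_h-\theta_g|;\ \theta\le L\bigr)
\le\frac2nE(d(\sigma_h,\sigma_g)),$$
and the right side tends to 0 by Lemma~\ref{lem:close}, applied to $h$ and to
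$g$. Fix $0<\eta<1/(2L)$. Since $z$ is independent of the thresholds, the
part of the remaining event on which $|\theta_h-\theta_g|>\eta$ contributes
at most
$$L\Pr\bigl(\theta\le L,\ |\theta_h-\theta_g|>\eta\bigr)=o(1).$$
On the rest of it both thresholds lie in $[1/(2L),L]$. There (\ref{eq:conv})
and (\ref{eq:T}) give $\Delta_h=\max(0,\log(\theta_h/z))+o(1)$ uniformly, and
similarly for $g$. So $|\Delta_h-\Delta_g|\le2L\eta+o(1)$, which is
eventually less than $\delta$ if $\eta$ is small enough. Letting
$L\rightarrow\infty$ proves (\ref{eq:prob}).

Finally, $\Delta_h-\Delta_g$ is nonzero with probability at most $2/n$. The
Cauchy--Schwarz inequality, with (\ref{eq:fourth}) and (\ref{eq:prob}), gives
$$nE\bigl((\Delta_h-\Delta_g)^2\bigr)\le2\delta^2+o(1).$$
Since $\delta$ is arbitrary, the proposition follows. $\Box$\medskip

{\em Proof of Theorem~\ref{th:main}:\/}\
Put $m_n=E(M(h_n)-M(g_n))$, which is $o(n)$ by Lemma~\ref{lem:close}. We have
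\begin{eqnarray*}
\frac{W_n-nb_n}{a_n}-M(-\log)-m_n
&=&\bigl(M(f_n)-M(h_n)\bigr)\\
&&{}+\bigl(M(h_n)-M(g_n)-m_n\bigr)\\
&&{}+\bigl(M(g_n)-M(-\log)\bigr).
\end{eqnarray*}
By Lemma~\ref{lem:trunc} and Proposition~\ref{pro:var}, the right side
divided by $\sqrt n$ tends to 0 in probability. Proposition~\ref{pro:gumbel}
now gives the normal limit, with
$$\mu_n=nb_n+a_n\bigl(E(M(-\log))+m_n\bigr)=nb_n+(2\gamma-1+o(1))na_n.$$
If $F$ has finite variance, the same error tends to 0 in $L^2$. Then
$E(W_n)-\mu_n=o(a_n\sqrt n)$, and $\Var(W_n)/(na_n^2)$ has the same limit as
$\Var(M(-\log))/n$. $\Box$\medskip

\section{Additional consequences}\label{sec:extra}

It was noted in \cite{bcr} that the matrices with a given optimal assignment
form a convex cone. This observation turns Theorem~\ref{th:main} into a local
limit theorem for Gaussian entries.

\begin{proposition}\label{pro:local}
If $F$ has a log-concave density, then so does $W_n$. If $F$ also satisfies
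(\ref{eq:domain}), then the density of $(W_n-E(W_n))/\sqrt{\Var(W_n)}$
converges uniformly to the standard normal density.
\end{proposition}
{\em Proof:\/}\
By symmetry, conditioning on the identity being optimal does not change the
distribution of $W_n$. After this conditioning the matrix has a log-concave
density, supported on a convex cone, and $W_n$ is its trace. By Pr\'ekopa's
theorem \cite{pr}, a linear image of a log-concave distribution is
log-concave. Log-concave densities that converge in distribution to a
continuous density converge to it uniformly \cite[Proposition 2]{cs}.
$\Box$\medskip

Applied to negated exponential entries, the first assertion shows that the
classical minimum assignment has a log-concave density. W\"astlund \cite{w26}
observed this for $n=3$ and raised the question of whether it holds in
general.

\begin{proposition}
Give the arcs of the complete directed graph on $[n]$ independent standard
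Gaussian weights. Then the largest weight of a Hamilton cycle is
asymptotically normal, and its mean and variance satisfy the formulas of
Example~\ref{ex:gauss}.
\end{proposition}
{\em Proof:\/}\
Add independent Gaussian diagonal entries. A Hamilton cycle is an assignment,
so its weight is at most $W_n$. The optimal permutation is uniformly
distributed, so its number of cycles has $L^4$ norm $O(\log n)$. We can join
these cycles into one by changing one arc in each. Each change costs at most
$2\max_{i,j}|\xi_{ij}|$, which has $L^4$ norm $O(\sqrt{\log n})$. So the two
optima differ by $O((\log n)^{3/2})$ in $L^2$, and this is negligible
compared with $\sqrt{n/\log n}$. $\Box$\medskip

We have not obtained a rate of convergence in Theorem~\ref{th:main}. For
Gaussian entries we center at the true mean, which we have evaluated only to
within $o(n/\sqrt{\log n})$. We expect that further terms form a series in
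$1/\log n$, and Theorem~\ref{th:tree} may be a way to compute them.

\end{document}
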